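\documentclass[12pt]{amsart}

\usepackage[all]{xy}
\usepackage{amsmath,amssymb}
\swapnumbers

\theoremstyle{definition}
\newtheorem{Theorem}[subsubsection]{Theorem}
\newtheorem{Proposition}[subsubsection]{Proposition}
\newtheorem{Lemma}[subsubsection]{Lemma}
\newtheorem{Remark}[subsubsection]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qp}{{\QQ_p}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\pP}{\mathfrak{p}}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\et}{\textrm{\'et}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Fphi}{{\mathrm{F}\phi}}
\newcommand{\MF}{\mathrm{MF}^\phi}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Aaug}{\mathcal{A}\mathit{ug}}
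\DeclareMathOperator{\Aug}{Aug}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Real}{Re}

\title[Two theorems on motivic augmentations]{Short proofs of two theorems on motivic augmentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dan-Cohen has shown that the motivic augmentations of a $\Gm$-bundle over an abelian scheme form a torsor under one vector group over another, and that augmentations of the Iwanari tower factor Kim's cutter. We deduce both theorems from one observation: once products are forgotten, each map in the tower factors through the algebra being approximated. In the first theorem, this replaces the theory of free algebras on pointed objects. In the second, it replaces Koszul duality and $1$-minimal models by an induction on the diagonals of a triangular matrix.
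\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $Z \subset \Spec \Oo_K$ be an open subscheme, with $K$ a number field. The cohomological motive $C^*(X)$ of a smooth $Z$-scheme is a commutative algebra in the $\infty$-category $\DM(Z,\QQ)$ \cite{DCS, Iw}, and every $Z$-point of $X$ is an augmentation of this algebra. Letting the coefficients vary, we get a presheaf on affine $\QQ$-schemes,
\[
\Aug(X)(R) = \pi_0 \Hom_{\CAlg}\big(C^*(X), R \otimes \one\big).
\]
Iwanari \cite{Iw} approximates $C^*(X)$ by a tower of algebras $\fS_n C^*(X)$, which define presheaves $\Aug^n(X)$ in the same way. Dan-Cohen \cite{DC} proposes these as motivic substitutes for Selmer varieties. Our purpose is to give simpler proofs of the two theorems stated in his introduction. The first is a representability result.

\begin{Theorem}[{\cite[Theorem 1.0.1]{DC}}]
\label{thmA}
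If $L^\star$ is a $\Gm$-bundle over an abelian $Z$-scheme $A$, then $\Aug(L^\star)$ is a trivial torsor under the vector group $\VV^\lor \Gm(Z)_\QQ$ over the vector group $\VV^\lor A(Z)_\QQ$.
\end{Theorem}

\noindent
See Theorem \ref{semiab} for semiabelian schemes over more general bases.

For the second, let $X$ be the complement of a relative strict normal crossings divisor in a smooth proper $Z$-scheme, with $X_K$ geometrically connected, and let $x \in X(Z)$. Fix a closed point $\pP \in Z$ over $p$. Write $Z_\pP = \Spec \Oo_\pP$, and let $Z^o \subset Z$ be the complement of the primes over $p$. Let $\Pi_n^\et$ and $\Pi_n^\dR$ be the class $n$ quotients of the unipotent \'etale and de Rham fundamental groups of $(X,x)$. Let $\Aug^n_\Fphi(X)$ be the analog of $\Aug^n(X)$ for filtered $\phi$ modules.

\begin{Theorem}[{\cite[Theorem 1.0.3]{DC}}]
\label{thmB}
For each $n \ge 1$ there is a commuting diagram
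\[
\xymatrix{
X(Z) \ar[r] \ar[d] & X(Z_\pP) \ar[d]
\\
\Aug^n(X)_\Qp \ar[d]_-{\kappa_\et} \ar[r]^-{\lambda^a}
& \Aug^n_\Fphi(X) \ar[d]^-{\kappa_\Fphi}
\\
\mathbf{H}^1_f\big(\pi_1^\et(Z^o), \Pi_n^\et\big) \ar[r]^-{\lambda^t}
& \mathbf{H}^1\big(\MF, \Pi_n^\dR\big)
}
\]
whose outer rectangle is Kim's cutter, and whose lower square is a square of presheaves on affine $\Qp$-schemes.
\end{Theorem}

Both proofs start from Lemma \ref{section}: for any commutative algebra $C$, the map $\fS_i C \to \fS_{i+1} C$ factors linearly through $C$. For a $\Gm$-bundle, regarded as an algebra over its base, the resulting map $C \to \fS_1 C$ is an equivalence. This gives Theorem \ref{thmA}. For cdga's, the lemma says that a $1$-form whose differential lies in stage $i$ lies itself in stage $i+1$. Hence a flat, strictly triangular connection matrix with $n+1$ diagonal blocks has all its entries in stage $n$. This gives Theorem \ref{thmB}.

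In \cite{DC}, Theorem \ref{thmA} is derived from a theorem of Betts and Dan-Cohen \cite[Theorem 7.2]{BDC}. The proof of the latter analyzes the free algebra on a pointed object as a colimit over finite sets and injections, using a relative form of Quillen's Theorem A. We keep their idea of treating the Gysin sequence as a sequence of modules, and replace the rest by Proposition \ref{even}. That proposition is modeled on the description of a Cartier divisor as a derived zero locus; see e.g. \cite{KR}.

The proof of Theorem \ref{thmB} in \cite[\S4]{DC} uses Koszul duality for algebras and modules, its compatibility with base change, an auxiliary $1$-minimal tower, and Sullivan's theorem relating that tower to the descending central series. It also uses the isomorphism of \cite{DCS} between the bar construction and Kim's fundamental group. (According to the introduction of \cite{BDC}, the corrected proof of that isomorphism relies on a monoidal form of Koszul duality which has not been written out.) We use none of these. In particular, a \emph{homomorphism} to Kim's group is enough, and parallel transport provides one. The description of path torsors as pushouts of algebras, and the passage from unipotent sheaves to modules, are taken from \cite{DCS}. Triangular matrices of $1$-forms go back to Chen \cite{Chen} and Sullivan \cite{Sul}.

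Like \cite{DC}, we take as known the motive of a semiabelian scheme (\ref{AHP}), as well as the realization functors and Kim's cutter (\ref{realizations}, \ref{cutter}), without which Theorem \ref{thmB} cannot be stated.

\subsection{Conventions}
For higher algebra we follow \cite{HA}. Mapping spaces are denoted by $\Hom$, tensor products are derived, and complexes are graded cohomologically. Base schemes are Noetherian of finite dimension. We use \'etale motives with rational coefficients \cite{CD}, and $C^*(X) = f_*\one$ for $f: X \to Z$ smooth. A semiabelian scheme is an extension of an abelian scheme by a torus. For a finite dimensional vector space $E$, the vector group $\VV^\lor E$ has $R$-points $E \otimes R$.

\section{The Iwanari tower in an abstract setting}

\subsection{A linear section}

\subsubsection{Definition of the tower}
\label{tower}
Let $F$ be a field of characteristic $0$, and let $\Dd$ be a presentably symmetric monoidal stable $F$-linear $\infty$-category. For $A \in \CAlg \Dd$ and an $F$-algebra $R$, put
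\[
\Aaug(A)(R) = \Hom_{\CAlg \Dd}(A, R \otimes \one),
\qquad \Aug(A) = \pi_0 \Aaug(A).
\]
The \emph{Hirsch extension} of $A$ along a map $V \to A$ in $\Dd$ is $A \otimes_{\Sym V} \one$, where $\Sym V \to \one$ is induced by $V \to 0$. The \emph{Iwanari tower} $\fS_i = \fS_i C$ of $C \in \CAlg \Dd$ is defined by
\[
\fS_0 = \one, \qquad V_i = \Fib(\fS_i \to C), \qquad
\fS_{i+1} = \fS_i \otimes_{\Sym V_i} \one.
\]
The map $\fS_{i+1} \to C$ comes from the nullhomotopy of $V_i \to \fS_i \to C$. Symmetric monoidal functors that preserve colimits preserve this construction.

\begin{Lemma}
\label{section}
In $\Dd_{/C}$, the map $\fS_i \to \fS_{i+1}$ factors as
\[
\fS_i \longrightarrow C \xrightarrow{\ s_i\ } \fS_{i+1}.
\]
Hence $s_i$ is a section of $\fS_{i+1} \to C$, the map $V_i \to V_{i+1}$ is null, and $\colim \fS_i \simeq C$.
\end{Lemma}

\begin{proof}
The adjunction between $\Sym$ and the forgetful functor passes to slices over $C$. So the square defining $\fS_{i+1}$ gives a commuting square in $\Dd_{/C}$:
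\[
\tag{*}
\xymatrix@R=3ex{
V_i \ar[r] \ar[d] & \fS_i \ar[d] \\
0 \ar[r] & \fS_{i+1}.
}
\]
Since $\Dd$ is stable, the pushout of $0 \leftarrow V_i \to \fS_i$ is $C$. This is the factorization. Taking fibers over $C$, we see that $V_i \to V_{i+1}$ factors through $0$, so $\colim V_i = 0$.
\end{proof}

\begin{Proposition}
\label{even}
Put $V = V_0$, and suppose that $V^{\otimes k} \to \Sym^k V$ is an equivalence for all $k$. Then $\fS_1 \to C$ is an equivalence.
\end{Proposition}

\begin{proof}
The naturality of $V \to \Sym V$ with respect to $V \to 0$ gives a square of $\Sym V$-modules
\[
\xymatrix@R=3ex{
\Sym V \otimes V \ar[r] \ar[d] & \Sym V \ar[d] \\
0 \ar[r] & \one.
}
\]
By hypothesis, the top map is the inclusion of $\bigoplus_{k \ge 1} \Sym^k V$, so the square is a pushout. Its base change along $\Sym V \to \fS_0$ is the square \ref{section}(*) for $i = 0$, which is therefore a pushout too. Thus $s_0$ is an equivalence, and so is its retraction $\fS_1 \to C$.
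\end{proof}

\subsection{The tower of a cdga}

Here $\Dd = \Dd(F)$ is the derived $\infty$-category of vector spaces, and $H^0 C = F$, $H^{<0} C = 0$. We model algebras by cdga's. If $V$ has zero differential, the Hirsch extension of a cofibrant cdga $\La$ along $\alpha: V \to \La$ is modeled by the cofibration $\La \subset \La \otimes \Sym(V[1])$, with $d = \alpha$ on $V[1]$.

\begin{Lemma}
\label{chain}
The tower of $C$ is modeled by a chain of cofibrations $F = \La_0 \subset \La_1 \subset \cdots$ whose union $\La$ models $C$ and has $\La^0 = F$, $\La^{<0} = 0$. Moreover,
\[
\tag{*}
b \in \La^1 \text{ and } db \in \La_i \quad \Longrightarrow \quad b \in \La_{i+1}.
\]
\end{Lemma}

\begin{proof}
We show inductively that $V_i$ has cohomology only in degrees $\ge 2$. For $V_0$ this is the hypothesis on $C$. Granting it for $V_i$, replace $V_i$ by its cohomology and set $\La_{i+1} = \La_i \otimes \Sym(V_i[1])$. The new generators have positive degree. The section $s_i$ is modeled by the inclusion of the mapping cone
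\[
\La_i \oplus V_i[1] \subset \La_{i+1}.
\]
This is an equality in degrees $\le 1$, so $s_i$ is bijective on $H^{\le 1}$. Since $\fS_{i+1} \simeq C \oplus V_{i+1}$, the induction continues. By Lemma \ref{section}, $\La$ models $C$.

An element $b$ as in (*) is a $1$-cocycle of $\La/\La_i$, which models $V_i[1]$. Since $V_i \to V_{i+1}$ is null, $b$ becomes a coboundary in $\La/\La_{i+1}$. But this complex vanishes in degree $0$.
\end{proof}

\begin{Proposition}
\label{descent}
Let $N$ be a $C$-module with a filtration $0 = N_0 \to \cdots \to N_{n+1} = N$ such that $N_k/N_{k-1} \simeq C \otimes W_k$, for finite dimensional vector spaces $W_k$ in degree $0$. Then $N \simeq C \otimes_{\fS_n} N'$ for some $\fS_n$-module $N'$.
\end{Proposition}

\begin{proof}
The extension $N_k$ is classified by a linear map $W_k \to H^1(N_{k-1})$. Choose representing cocycles for one $k$ after another. We find that $N$ is modeled by $\La \otimes \bigoplus_k W_k$ with differential $d + a$, where $a = (a_{jk})_{j<k}$ and
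\[
a_{jk} \in \La^1 \otimes \Hom_F(W_k, W_j).
\]
The equation $(d+a)^2 = 0$ expresses each entry of $da_{jk}$, up to sign, as a sum of products of entries of $a_{jl}$ and $a_{lk}$ with $j < l < k$. By \ref{chain}(*) and induction on $k - j$, the entries of $a_{jk}$ lie in $\La_{k-j} \subset \La_n$. Take $N' = \La_n \otimes \bigoplus_k W_k$ with differential $d + a$.
\end{proof}

\section{Representability for $\Gm$-bundles}

\subsection{The algebra of a bundle}

Let $Z$ be any base scheme, and put $\Theta = \QQ(-1)[-2]$.

\begin{Proposition}
\label{bundle}
Let $q: L^\star \to Y$ be a $\Gm$-bundle over a smooth $Z$-scheme. Then $C^*(L^\star)$ is the Hirsch extension of $C^*(Y)$ along a map $\Theta \to C^*(Y)$.
\end{Proposition}

\begin{proof}
Localization along the zero section of the associated line bundle, together with purity and homotopy invariance, gives the Gysin fiber sequence $\Theta \to \one \to q_*\one$ in $\DM(Y,\QQ)$. Its direct image on $Z$ is a fiber sequence of $C^*(Y)$-modules
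\[
C^*(Y) \otimes \Theta \to C^*(Y) \to C^*(L^\star).
\]
The symmetric group acts trivially on $\QQ(1)^{\otimes k}$, and hence on $\Theta^{\otimes k}$. So Proposition \ref{even} applies to $C^*(L^\star)$ as an algebra in $C^*(Y)$-modules. It gives
\[
C^*(L^\star) \simeq C^*(Y) \otimes_{C^*(Y) \otimes \Sym \Theta} C^*(Y)
\simeq C^*(Y) \otimes_{\Sym \Theta} \one. \qedhere
\]
\end{proof}

\subsection{Augmentations of a Hirsch extension}

The next lemma is the long exact sequence argument of \cite[\S2]{DC}.

\begin{Lemma}
\label{step}
In the setting of \ref{tower}, let $A'$ be the Hirsch extension of $A$ along $V \to A$. Assume that $V$ is a sum of compact objects, and that $E_j = \pi_j \Hom(V, \one)$ is finite dimensional for $j = 0,1$. Assume that $\Aug(A)$ is an affine scheme, and that all components of all the spaces $\Aaug(A)(R)$ are simply connected. Then $\Aug(A')$ is a trivial $\VV^\lor E_1$-torsor over the zero fiber $Y$ of $\Aug(A) \to \VV^\lor E_0$.
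\end{Lemma}

\begin{proof}
There is a fiber sequence, natural in $R$,
\[
\Aaug(A')(R) \to \Aaug(A)(R) \to \Hom(V, R \otimes \one).
\]
For $j = 0,1$, only finitely many compact summands of $V$ contribute to $E_j$, so $\pi_j$ of the last term is $E_j \otimes R$. Hence $\Aug(A')(R) \to Y(R)$ is surjective, and its fibers are the orbits of $E_1 \otimes R$. The stabilizers are images of fundamental groups of $\Aaug(A)(R)$, so they are trivial. Since $Y$ is affine, we can lift $\mathrm{id}_Y$ to $\Aug(A')(Y)$, and this is a section.
\end{proof}

\begin{Remark}
If also $\pi_2\Hom(V,\one) = 0$, the same sequence shows that $A'$ inherits the hypothesis on fundamental groups. Iterating the lemma along the tower then gives the coarse representability criterion of \cite[Proposition 1.0.2]{DC}.
\end{Remark}

\subsection{Bundles over semiabelian schemes}

\subsubsection{}
\label{AHP}
Let $Z$ be regular, let $G$ be a semiabelian $Z$-scheme, and let $M_1(G)$ be the motive defined by the sheaf $G \otimes \QQ$. The functor $M_1$ is exact and commutes with base change. The motive $M_1(G)$ is dualizable, since this holds for tori and for abelian schemes. The dual of the decomposition in \cite[Theorem 3.3]{AHP} says that the natural map of algebras
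\[
\Sym\big(M_1(G)^\lor\big) \to C^*(G)
\]
is an equivalence; see also \cite{Iw}. We will also use the standard fact that the natural map
\[
\tag{*}
H^i_\et(Z, G)_\QQ \to \pi_0\Hom\big(\one, M_1(G)[i]\big)
\]
is bijective for $i \le 0$, and for $i = 1$ if $G$ is a torus.

We recall why. By the five lemma, it is enough to treat tori and abelian schemes. For tori, Galois descent reduces us to $M_1(\Gm) = \QQ(1)[1]$, and so to motivic cohomology in weight one \cite[Appendix B]{PL}. Let $G$ be abelian. Over a field, which we may take to be perfect, $G \otimes \QQ$ is a homotopy invariant sheaf with transfers. Its contraction is zero, because maps $\Gm \to G$ are constant. By cancellation \cite{MVW}, (*) is therefore bijective over a field, and there are no nonzero maps $\QQ(c) \to M_1(G)[i]$ there for $c \ge 1$ and any $i$. By absolute purity \cite[Theorem 14.4.1]{CD}, these last groups are the contributions of points of codimension $c$ to the coniveau spectral sequence over $Z$. So the target of (*) is unchanged by restriction to the generic points of $Z$. For $i \le 0$ the source is unchanged too, since rational sections of an abelian scheme over a regular base extend \cite[8.4, Corollary 6]{BLR}.

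\begin{Theorem}
\label{semiab}
Let $Z$ be regular with $\Pic(Z)_\QQ = 0$, and let $L^\star$ be a $\Gm$-bundle over a semiabelian $Z$-scheme $G$. If $G(Z)$ and $\Gm(Z)$ have finite rank, then $\Aug(L^\star)$ is a trivial $\VV^\lor \Gm(Z)_\QQ$-torsor over $\VV^\lor G(Z)_\QQ$.
\end{Theorem}

\begin{proof}
By \ref{AHP} and the compactness of $\one$, the space
\[
\Aaug\big(C^*(G)\big)(R) \simeq \Hom\big(\one, R \otimes M_1(G)\big)
\]
is discrete and equal to $G(Z) \otimes R$. For $V = \Theta$ we have $E_0 = \Pic(Z)_\QQ = 0$ and $E_1 = \Gm(Z)_\QQ$. Now apply Proposition \ref{bundle} and Lemma \ref{step}.
\end{proof}

Theorem \ref{thmA} follows, by the finiteness of the class group, the unit theorem and the Mordell--Weil theorem.

\begin{Remark}
In \cite[Theorem 3.2.2]{DC}, the semiabelian statement is given without assuming $Z$ regular. Our proof uses regularity only through \ref{AHP}. Some such hypothesis is needed, because motives do not see nilpotents. For $Z = \Spec \ZZ[\epsilon]/(\epsilon^2)$ and $G = 0$, the presheaf $\Aug(\Gm)$ is a point, whereas $\Gm(Z)$ has rank one.
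\end{Remark}

\section{The factorization of Kim's cutter}

We return to the situation of Theorem \ref{thmB}.

\subsection{Review of the objects in the statement}

\subsubsection{Realizations}
\label{realizations}
Let $T$ be the Tannakian category of $\Qp$-representations of $\pi_1^\et(Z^o)$ that are crystalline at the primes of $Z$ over $p$. Let $T_\pP$ be the category of crystalline representations of the Galois group of $K_\pP$. We identify $T_\pP$ with $\MF$ by means of $D_{\mathrm{cris}}$. Write $\Dd_M$ for Ind-lisse motives, and put $\Dd_\Fphi = \Dd(\Ind \MF)$. As in \cite{DC}, the following symmetric monoidal, colimit preserving functors are part of the setup.
\begin{itemize}
\item[(a)] The \'etale realizations $\om$ of $\Dd_M(Z)$ and $\Dd_M(Z_\pP)$, compatible with pullback. They take values in $\Dd(\Qp)$ with Galois action, and
\[
\om C^*(X) \simeq \RG(\bar X, \Qp)
\]
equivariantly and naturally in $X$, where $\bar X$ is the geometric generic fiber. The cohomology $H^*$ of the realization takes values in $\Ind T$, respectively $\Ind T_\pP$.
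\item[(b)] The realization $\Real_\Fphi: \Dd_M(Z_\pP) \to \Dd_\Fphi$, with an isomorphism of tensor functors $H^* \circ \Real_\Fphi \simeq H^*$ \cite{DN}.
\end{itemize}
On $\Dd_\Fphi$, we let $\om$ be the functor to $\Dd(\Qp)$ induced by the fiber functor of $T_\pP$.

\subsubsection{Kim's cutter}
\label{cutter}
For $y$ in $X(Z)$ or $X(Z_\pP)$, let $\Pi(x,y)$ be the scheme of tensor isomorphisms between the fiber functors at $x$ and $y$ on unipotent lisse $\Qp$-sheaves on $\bar X$. It is a torsor under $\Pi = \Pi(x,x)$. Let $\Pi_n(x,y)$ be its pushout to the class $n$ quotient $\Pi_n$. These are affine schemes in $T$, respectively $T_\pP$, and $D_{\mathrm{cris}}$ takes them to their de Rham counterparts \cite{Kim, Ols}. The $R$-points of the two presheaves $\mathbf{H}^1$ are the isomorphism classes of $\Pi_n$-torsors over $\Spec R$ in $T$ and in $T_\pP$, with trivial Galois action on $R$. In Kim's cutter, both vertical maps are $y \mapsto \Pi_n(x,y)$, and $\lambda^t$ is restriction from $T$ to $T_\pP$.

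\subsection{Path torsors of augmentations}

\subsubsection{}
Let $\Dd$ be one of $\Dd_M(Z)$, $\Dd_M(Z_\pP)$, $\Dd_\Fphi$, and let $C \in \CAlg \Dd$ be the cochain algebra of $X$. Let $A$ be $C$ or $\fS_n = \fS_n C$, with the augmentation given by $x$. Let $\Rr \in \CAlg \Dd$ satisfy $H^i \Rr = 0$ for $i \ne 0$. For a map $\xi: A \to \Rr$, put
\[
P(A, \xi) = \Spec H^0\big(\one \otimes_{x, A, \xi} \Rr\big),
\qquad U(A) = P(A,x).
\]
These are affine schemes in $T$ or $T_\pP$, according to the choice of $\Dd$.

\begin{Lemma}
\label{torsor}
$U(A)$ is a group, and $P(A,\xi)$ is a $U(A)$-torsor over $\Spec H^0\Rr$. The map of Hopf algebras $\Oo(U(\fS_n)) \to \Oo(U(C))$ is injective.
\end{Lemma}

\begin{proof}
In $(\CAlg \Dd)^{\mathrm{op}}$, the object $\one \otimes_A \one$ is the loop space of $A$ at $x$. So it is a group object, and it acts over $\Rr$ on the path space $\one \otimes_A \Rr$.

Apply Lemma \ref{chain} to $\om C$. The model $\La_n$ or $\La$ of $\om A$ is cofibrant and generated in positive degrees. It therefore has only one map to the discrete algebra $\om\Rr$, so $\om\xi$ is homotopic to the map given by $x$. This gives an equivalence, compatible with the action,
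\[
\tag{*}
\om(\one \otimes_A \Rr) \simeq \om(\one \otimes_A \one) \otimes \om\Rr.
\]
Next, $\om(\one \otimes_C \one)$ is computed by the reduced bar complex $\bigoplus_m (\La^{>0}[1])^{\otimes m}$, and $\om(\one \otimes_{\fS_n} \one)$ by the subcomplex formed from $\La_n$. Both vanish in negative degrees, so the inclusion is injective on $H^0$. By (*), $\one \otimes_A \Rr$ has no negative cohomology either.

On objects without negative cohomology, $H^0$ commutes with tensor products. So $\Spec H^0$ takes the group object and its action to a group scheme and an action. By (*), $P(A,\xi)$ becomes the trivial torsor when the Galois action is forgotten.
\end{proof}

\subsubsection{Functoriality}
\label{functorial}
The isomorphism class of $P(A,\xi)$ depends only on the homotopy class of $\xi$. Maps $\Rr \to \Rr'$ and $\fS_n \to C$ induce equivariant maps of path spaces, and an equivariant map of torsors under one group is an isomorphism. So $P$ commutes with base change in $\Rr$, and for $\xi: C \to \Rr$, the torsor $P(\fS_n, \xi|_{\fS_n})$ is the pushout of $P(C,\xi)$ along $U(C) \to U(\fS_n)$. Also, $U$ and $P$ commute with pullback to $Z_\pP$ and with $\Real_\Fphi$, because these functors preserve the tower, relative tensor products and $H^0$.

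\subsection{Parallel transport}

\subsubsection{}
\label{transport}
Let $A \in \CAlg \Dd(\Qp)$ have augmentations $x,y$, and let $N$ be an $A$-module. For any algebra $B$, a path between the two maps $A \to \Qp \to B$ gives an equivalence
\[
\tag{*}
B \otimes x^*N \simeq B \otimes_A N \simeq B \otimes y^*N.
\]
It is natural in $N$, $A$ and $B$, and compatible with tensor products of modules and with composition of paths. The pushout $B = \Qp \otimes_{x,A,y} \Qp$ carries the universal path. If $x^*N$ and $y^*N$ are vector spaces in degree $0$, then applying $H^0$ to (*) gives an isomorphism between them over $\Spec H^0 B$.

\begin{Lemma}
\label{compare}
There is a Galois equivariant homomorphism $\varphi: U(C) \to \Pi$ such that, for $y$ in $X(Z)$ or $X(Z_\pP)$, the pushout of $P(C,y)$ along $\varphi$ is $\Pi(x,y)$.
\end{Lemma}

\begin{proof}
For a unipotent sheaf $\Ll$ on $\bar X$, consider the $\om C$-module $N(\Ll) = \RG(\bar X, \Ll)$. Cup product and restriction to the point $y$ give maps
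\[
N(\Ll) \otimes_{\om C} N(\Ll') \to N(\Ll \otimes \Ll'),
\qquad
y^*N(\Ll) \to \Ll_y,
\]
which are compatible with one another. They are equivalences for constant sheaves, hence for all unipotent sheaves by d\'evissage. So \ref{transport} gives a tensor isomorphism between the fiber functors at $x$ and $y$, defined over $P(C,y)$. This is a morphism
\[
P(C,y) \to \Pi(x,y).
\]
For $y = x$, call it $\varphi$. By compatibility with composition of paths, $\varphi$ is a homomorphism, and the morphism for general $y$ is $\varphi$-equivariant.

The construction is natural in the scheme $\bar X$ with its two geometric points. So it commutes with the Galois action, and it gives the same $\varphi$ over $\bar K$ and over $\bar K_\pP$.
\end{proof}

\begin{Proposition}
\label{factor}
The composite $\varphi_n: U(C) \to \Pi \to \Pi_n$ factors through a Galois equivariant homomorphism $q_n: U(\fS_n) \to \Pi_n$.
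\end{Proposition}

\begin{proof}
The unipotent algebraic group $\Pi_n$ has class $\le n$. By Birkhoff's embedding theorem \cite{Bir}, it has a faithful representation which is an iterated extension of $n+1$ trivial representations. (Take the enveloping algebra of its Lie algebra modulo the $(n+1)$st power of the augmentation ideal.) Let $\Ll$ be the corresponding sheaf. The matrix coefficients of $\Ll_x$ generate $\Oo(\Pi_n)$.

By Proposition \ref{descent}, $N(\Ll)$ is extended from an $\om\fS_n$-module $N'$. By the naturality in $A$ of \ref{transport}, $U(C)$ acts on $\Ll_x = x^*N'$ through $U(\fS_n)$. So $\varphi_n^*$ maps the matrix coefficients, and hence all of $\Oo(\Pi_n)$, into $\Oo(U(\fS_n))$. By Lemma \ref{torsor}, the latter is a Galois stable Hopf subalgebra of $\Oo(U(C))$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

By \ref{functorial}, $q_n$ is also a homomorphism $U(\fS_n) \to \Pi_n^\dR$ in $\MF$. Let $R$ be a $\Qp$-algebra, and let $m: R \otimes_\QQ \Qp \to R$ be multiplication.

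For $\xi: \fS_n \to R \otimes_\Qp \one$ in $\CAlg \Dd_\Fphi$, define
\[
\kappa_\Fphi(\xi) = (q_n)_* P(\fS_n, \xi).
\]
For $\xi: \fS_n \to R \otimes_\QQ \one$ in $\CAlg \Dd_M(Z)$, the same formula gives a torsor over $R \otimes_\QQ \Qp$. Define $\kappa_\et(\xi)$ to be its base change along $m$. Define $\lambda^a(\xi)$ by pulling $\xi$ back to $Z_\pP$, applying $\Real_\Fphi$, and composing with $m$. By \ref{functorial}, these are maps of presheaves, and $\lambda^t \kappa_\et = \kappa_\Fphi \lambda^a$.

The upper vertical maps send a point $y$ to the restriction to $\fS_n$ of the augmentation it defines, in motives on the left and in $\Dd_\Fphi$ on the right. The upper square commutes because $C^*$ commutes with pullback to $Z_\pP$. Finally, for $y$ in $X(Z)$ or $X(Z_\pP)$, paragraph \ref{functorial}, Proposition \ref{factor} and Lemma \ref{compare} give
\[
(q_n)_* P(\fS_n, y) \simeq (\varphi_n)_* P(C,y) \simeq \Pi_n(x,y).
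\]
So the two vertical composites are those of Kim's cutter. \qed

\begin{Remark}
The base point enters only as an augmentation of $C$, together with the equivariant tensor isomorphism $x^*N(\Ll) \simeq \Ll_x$. The proof therefore applies as well to a tangential base point \cite{TD}, given that its \'etale realization is the augmentation defined by the tangential fiber functor.
\end{Remark}

\end{document}
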